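\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\partial}
\newcommand{\va}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dd}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title[The diffusion coefficient from one snapshot]{%
Lipschitz stability for the diffusion coefficient of multi-term
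time-fractional diffusion equations from one snapshot with critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the solution at one arbitrary time determines the diffusion
coefficient, known near the boundary, with Lipschitz stability. This holds for
the heat equation and for multi-term time-fractional equations of any orders in
$(0,1]$. The snapshot may have any number of nondegenerate critical points,
provided that the saddle connections of its gradient flow do not separate the
domain. This condition holds for generic inputs on any boundary patch, and it
cannot be omitted. No further data are needed if the inputs are analytic in time
near the observation time. Otherwise an arbitrarily small lateral observation
suffices.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded domain of $\R^n$, $n\ge2$, with smooth
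boundary and outward unit normal $\nu$, and $Q=\Omega\times(0,T)$. We write
$\pp_t^1=\pp_t$ and, for $0<\alpha<1$,
\[
\pp_t^\alpha u(x,t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-t')^{-\alpha}
\pp_tu(x,t')\,dt'
\]
for the Caputo derivative. We fix orders
$0<\alpha_\ell<\dots<\alpha_0\le1$ ($\ell\ge0$) and nonzero real constants
$\rho_j$ with $\rho_0>0$, and set
\[
\cD=\sum_{j=0}^\ell\rho_j\pp_t^{\alpha_j},\qquad
\cA_au=\dd(a(x)\nabla u)-\bb(x)\cdot\nabla u-c(x)u.
\]
Our subject is the determination of the positive function $a$ in
\begin{align}
\label{eq:eq}
&(\cD-\cA_a)u(x,t)=g(x,t),&&(x,t)\in Q,\\
\label{eq:bc}
&u(x,t)=h_1(x,t),&&(x,t)\in\pp\Omega\times(0,T),\\
\label{eq:ic}
&u(x,0)=h_2(x),&&x\in\Omega.
\end{align}
All the given functions are real. We assume that $\bb,c,h_2$ are smooth on
$\overline\Omega$, that $g$ is smooth on $\overline Q$, and that
$h_1\in L^2(\pp\Omega\times(0,T))$. No compatibility conditions are imposed.

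Equation \eqref{eq:eq} includes the heat equation, the subdiffusion equation,
and the equation with $\cD=\rho_0\pp_t+\rho_1\pp_t^{1/2}$, which models
diffusion in fractured porous media. For the last equation, Kawamoto and Machida
\cite{KM} proved Lipschitz stability for a coefficient $a$ known near
$\pp\Omega$. Their data are a snapshot $u(\cdot,t_0)$ and a boundary or interior
observation, and their hypothesis is
\begin{equation}
\label{eq:trans}
\nabla u(x,t_0)\cdot\nabla d(x)\ne0,
\end{equation}
where $d$ is the function generating the Carleman weight. This excludes critical
points of the snapshot wherever $a$ is unknown, and it ties the snapshot to the
position of the observation set. Nondegeneracy hypotheses of this kind are also
made for the heat equation \cite{Gaitan,YY}. The fractional orders have been a
second restriction. The papers \cite{KM,HK} rely on the order $1/2$ to reach an
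equation of integer order; see \cite{HLY} for some other orders. Carleman
estimates for general orders were found in \cite{LN}, but the survey \cite{LY}
explains why they do not apply to inverse coefficient problems.

Whether the snapshot alone determines $a$ is a classical question. It appears in
Alessandrini's list of open problems \cite[Section 8]{Ale20}. Isakov
\cite{Isakov} treated one space dimension, and \cite{DJ} gives uniqueness under
differential conditions on the snapshot. For large $t_0$, Lipschitz stability was
proved for the heat equation in \cite{Triki}, and H\"older stability for
subdiffusion in \cite{JLQZ,HJZ}. Recently Lin and Lin \cite{LL} obtained
Lipschitz stability for the heat equation at any time, by choosing the boundary
input $e^{\la t}$ with $\la$ large. In each of these stability results a large
parameter makes the problem a small perturbation of an elliptic one.

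In this paper we prove Lipschitz stability for all $\cD$ and all $t_0$, without
\eqref{eq:trans} and without a large time or a large input rate. Our hypothesis
concerns only the gradient flow of the snapshot. We show that it is generic, and
that uniqueness can fail without it. In particular, if a generic pulse is applied
on any small part of the boundary of a body at rest, then the state at one
prescribed later time determines $a$ with Lipschitz stability. To our knowledge
this is new also for the heat equation.

The proof starts from the method of Bukhgeim and Klibanov \cite{BK,IY}, but uses
no global weight. We prove a Carleman estimate for \eqref{eq:eq} whose weight is
singular at a point. The weight is the classical one for strong unique
continuation \cite[\S17.2]{Hor}, and the cutoff in time is an idea of Vessella
\cite{Ves} for parabolic equations. Together with an argument of Bony
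\cite{Bony}, this estimate shows that the set where two solutions and their
coefficients agree is invariant under the gradient flow. The same estimate,
centered at an extremum, carries the agreement from one family of orbits to all
the orbits ending there. Stability then follows by compactness, as in
\cite{Yam99}, from an estimate for a transport equation with saddles. The use of
time analyticity to dispense with lateral data is known for the zeroth-order
coefficient of a parabolic equation \cite{CY,CK}. We adapt it to $\cD$ by means
of a power series that solves a heat equation.

The results are stated in \S\ref{results}. In \S\ref{forward} we collect
properties of the forward problem, and in \S\ref{carleman} we prove the Carleman
estimate. The stability estimates are proved in \S\ref{proof}. Genericity and the
counterexample are treated in \S\ref{generic}.

\section{Inverse coefficient problems}
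\label{results}

\subsection{Determination of the diffusion coefficient}

Let $K\subset\Omega$ be compact and $D=\Omega\setminus K$. We fix a positive
coefficient $a_2\in C^\infty(\overline\Omega)$ and compare it with all
coefficients $a_1$ in
\[
\cU=\{a\in W^{1,\infty}(\Omega):\ a\ge1/M,\ \|a\|_{W^{1,\infty}(\Omega)}\le M,\
a=a_2\text{ in }D\}.
\]
Here $M$ is any constant such that $a_2\in\cU$. Let $u_k$ solve
\eqref{eq:eq}--\eqref{eq:ic} with $a=a_k$; the solutions are constructed in
\S\ref{forward}. We fix $t_0\in(0,T)$ and an interval
$I_\delta=(t_0-\delta,t_0+\delta)\Subset(0,T)$, and put
\[
r=u_2,\qquad r_0=r(\cdot,t_0)\in C^\infty(\Omega),\qquad X=\nabla r_0.
\]
Let $\phi_\tau$ be the local flow of $X$ in $\Omega$. We call a nondegenerate
critical point of $r_0$ an \emph{extremum} if the Hessian there is definite, and
a \emph{saddle} otherwise. Let $Z$ be the set of points whose orbit stays in $K$
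for all $\tau\in\R$ and tends to an extremum neither as $\tau\to\infty$ nor as
$\tau\to-\infty$. This set is compact and invariant. If the critical points in
$K$ are nondegenerate, then $Z$ consists of the saddles in $K$ and of the orbits
in $K$ that join two saddles. We assume one of the following conditions.
\begin{itemize}
\item[(H1)] The critical points of $r_0$ in $K$ are nondegenerate, and
$\Omega\setminus Z$ is connected.
\item[(H2)] $\triangle r_0>0$ at all critical points of $r_0$ in $K$, or
$\triangle r_0<0$ at all of them.
\end{itemize}
Condition (H2) is the one used by Richter \cite{Richter} for the stationary
problem. It allows degenerate critical points, and it is vacuous under
\eqref{eq:trans}. In the next three theorems $p\in(1,2]$ is an exponent depending
only on $r_0$ and $K$. Under (H2) we can take $p=2$.

We say that \emph{the inputs are analytic at $t_0$} if $t\mapsto g(\cdot,t)$ and
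$t\mapsto h_1(\cdot,t)$ extend holomorphically to a disc around $t_0$, with
values in $C^\infty(\overline\Omega)$ and $L^2(\pp\Omega)$ respectively. This is
the case, for example, if they are switched off or held constant near $t_0$.

\begin{thm}[final observation]
\label{thm:final}
Assume {\rm(H1)} or {\rm(H2)}, and let the inputs be analytic at $t_0$. Then
there is $C>0$ such that, for all $a_1\in\cU$,
\[
\|a_1-a_2\|_{L^p(\Omega)}\le C\|u_1(\cdot,t_0)-u_2(\cdot,t_0)\|_{H^2(\Omega)}.
\]
\end{thm}

For general inputs we add an observation on an arbitrary nonempty open set
$\gamma\subset\pp\Omega$ or $\omega\Subset D$.

\begin{thm}[boundary observation]
\label{thm:bdry}
Assume {\rm(H1)} or {\rm(H2)}, and let $D$ be connected. Then there is $C>0$ such
that, for all $a_1\in\cU$, the difference $u=u_1-u_2$ satisfies
\[
\|a_1-a_2\|_{L^p(\Omega)}\le C\bigl(\|u(\cdot,t_0)\|_{H^2(\Omega)}
+\|\pp_\nu u\|_{L^2(\gamma\times I_\delta)}
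+\|\cD\pp_\nu u\|_{L^2(\gamma\times I_\delta)}\bigr).
\]
\end{thm}

\begin{thm}[interior observation]
\label{thm:int}
Assume {\rm(H1)} or {\rm(H2)}, and let $D$ be connected. Then there is $C>0$ such
that, for all $a_1\in\cU$, the difference $u=u_1-u_2$ satisfies
\[
\|a_1-a_2\|_{L^p(\Omega)}\le C\bigl(\|u(\cdot,t_0)\|_{H^2(\Omega)}
+\|u\|_{L^2(\omega\times I_\delta)}\bigr).
\]
\end{thm}

\begin{rmk}
The coefficient $a_1$ need not be close to $a_2$. The constants are not explicit,
and they depend on $a_2$, $M$ and the inputs. As in \cite{KM,YY}, the coefficient
is known near $\pp\Omega$. The theorem of \cite{LL} requires only its boundary
values and is uniform in both coefficients, so it is not a special case of ours.
\end{rmk}

\subsection{The condition on the snapshot}

Let $0<t_1<t_0$. Let $\cH$ be a separable real Banach space that is continuously
and densely embedded in $L^2(\gamma\times(0,t_1))$. Its elements are extended by
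zero.

\begin{thm}[generic inputs]
\label{thm:generic}
For any $a_2,g,h_1,h_2$ there is a residual, and hence dense, set of $h\in\cH$
for which the snapshot produced by the inputs $g,h_1+h,h_2$ satisfies {\rm(H1)}.
\end{thm}

Adding $h$ does not affect analyticity at $t_0$. So the choice $g=0$, $h_1=0$,
$h_2=0$ gives the statement about generic pulses made in the introduction. The
next theorem shows that the connectedness in (H1) cannot be omitted from any of
Theorems \ref{thm:final}--\ref{thm:int}.

\begin{thm}[non-uniqueness]
\label{thm:counter}
Let $K\subset\Omega$ be the closed unit ball, $\bb=0$, $c=0$, $a_2=1$, and let
$N\ge1$ be an integer. There exist $a_1\in C^N(\overline\Omega)$, with $a_1\ge1$,
$a_1=1$ in $D$ and $a_1\not\equiv1$, and smooth inputs analytic at $t_0$, such
that
\[
u_1(\cdot,t_0)=u_2(\cdot,t_0)\ \text{ in }\Omega,\qquad
u_1=u_2\ \text{ in }D\times(0,T),
\]
and $r_0$ has exactly four critical points, all nondegenerate.
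\end{thm}

\begin{rmk}
Some simple inputs work for every $a_2$ and every $t_0$. Let $\bb=0$, $c=0$,
$g=0$, $h_1=1$, $h_2=0$. For the heat equation the strong maximum principle gives
$\dd(a_2\nabla r)=\pp_tr>0$, so (H2) holds. The same is true whenever all
$\rho_j$ are positive, because $r_0$ is then an average of snapshots of the heat
equation \cite{Chen}.
\end{rmk}

\section{Forward problem}
\label{forward}

From now on $C$ and $\theta$ denote generic large and small positive constants.
Functions of $t$ are extended by zero to $t<0$, and $\pp_t^\alpha$ denotes the
convolution that multiplies the Laplace transform by $\xi^\alpha$. For $\alpha<1$
its kernel equals $t^{-1-\alpha}/\Gamma(-\alpha)$ on $t>0$. In this notation the
Caputo derivative in \eqref{eq:eq} is $\pp_t^\alpha(u-h_2)$.

Let $\Lambda=\{z:|\arg z|\le3\pi/4,\ |z|\ge z_0\}$. If $1<q<\infty$ and $z_0\ge1$
is large, then $z-\cA_a$ with the Dirichlet condition has an inverse
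\begin{equation}
\label{eq:res}
R_a(z):W^{k-1,q}(\Omega)\to W^{k+1,q}(\Omega)\cap W^{1,q}_0(\Omega),\qquad k=0,1,
\end{equation}
which is bounded uniformly in $z\in\Lambda$ and $a\in\cU$. For $k=1$ this is
Agmon's resolvent estimate \cite{Agmon,DHP}. It applies also to the transposed
operator $\cA_a^\top$, and the case $k=0$ follows by duality and interpolation.
Only finitely many exponents $q$ will occur, and we fix one $z_0$ for all of them.

Put $m(\xi)=\sum_j\rho_j\xi^{\alpha_j}$ and
\[
\Xi=\{\xi:|\arg(\xi-\xi_0)|\le2\pi/3\},\qquad \cL=\{\xi:\re\xi=2\xi_0\}.
\]
We take $\xi_0>0$ so large that $m$ maps $\Xi$ into the interior of $\Lambda$,
and $|m(\xi)|$ is comparable to $|\xi|^{\alpha_0}$ on $\Xi$. Let $Y,Y'$ be Banach
spaces and let $\Phi(z):Y\to Y'$ be bounded and holomorphic on $\Lambda$. We
denote by $\Phi(\cD)$ the convolution that multiplies the Laplace transform by
$\Phi(m(\xi))$. Its kernel is supported in $t\ge0$.

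Let $\cS(Y)$ be the space of $Y$-valued distributions $F$ supported in $t\ge0$
such that $e^{-2\xi_0t}F$ is tempered and
$\xi^j\pp_\xi^j\widehat F\in L^2(\cL;Y)$ for all $j\ge0$. These norms define its
topology. We use three facts.
\begin{itemize}
\item[(S1)] For each $i\ge0$, the map $F\mapsto\cD^iF$ is continuous from
$\cS(Y)$ to $C^\infty((0,\infty);Y)$. This follows by integrating by parts in the
inversion formula.
\item[(S2)] If $Y$ is a Hilbert space, then by Plancherel's theorem $F\in\cS(Y)$
if and only if $e^{-2\xi_0t}(t\pp_t)^jF\in L^2(0,\infty;Y)$ for all $j$.
\item[(S3)] $\Phi(\cD):\cS(Y)\to\cS(Y')$ is continuous, with bounds depending on
$\Phi$ only through $\sup\|\Phi\|$. Indeed, Cauchy's estimates give
$\|\pp_\xi^j\Phi(m(\xi))\|\le C_j|\xi|^{-j}$ on $\cL$.
\end{itemize}

Let $\Pi(z)h$ be the solution of $(z-\cA_{a_2})v=0$ with $v=h$ on $\pp\Omega$.
The operator $\Pi(z)$ is the transpose of $-a_2\pp_\nu(z-\cA_{a_2}^\top)^{-1}$,
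so it is uniformly bounded from $L^2(\pp\Omega)$ to $L^2(\Omega)$. The solution
of \eqref{eq:eq}--\eqref{eq:ic} with $a=a_2$, in the sense of transposition, is
\begin{equation}
\label{eq:r}
r=\Phi_0(\cD)F_0,\qquad F_0=(h_2,\ g+\cA_{a_2}h_2,\ h_1-h_2),
\end{equation}
where $\Phi_0(z)(e_1,e_2,e_3)=e_1+R_{a_2}(z)e_2+\Pi(z)e_3$. Here $F_0$ is
continued to $t>T$ with compact support, its first two components smoothly. The
solution $u_1$ is defined in the same way.

For $\Omega''\Subset\Omega'\Subset\Omega$ and $z\in\Lambda$, the local energy
estimate for the differentiated equation reads
\[
|z|^{1/2}\|v\|_{H^k(\Omega'')}+\|v\|_{H^{k+1}(\Omega'')}
\le C\|(z-\cA_{a_2})v\|_{H^k(\Omega')}+C\|v\|_{H^k(\Omega')}.
\]
By iteration, for all $k$ and $N$ the operators
\begin{equation}
\label{eq:interior}
R_{a_2}(z):H^k(\Omega)\to H^k(\Omega'),\qquad
z^N\Pi(z):L^2(\pp\Omega)\to H^k(\Omega')
\end{equation}
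are bounded on $\Lambda$, and hence also holomorphic in these norms. It follows
that $r\in\cS(H^k_\loc(\Omega))$ for every $k$.

Let $L^p_K$ be the space of $f\in L^p(\Omega)$ that vanish in $D$, where
$1<p\le2$. For $a\in\cU$ and $f\in L^p_K$ we set
\[
U(a,f)=R_a(\cD)\dd(f\nabla r)\in\cS(W_0^{1,p}(\Omega)).
\]
Thus $u=U(a,f)$ has zero initial and boundary values and solves
\begin{equation}
\label{eq:diff}
(\cD-\cA_a)u=\dd(f\nabla r).
\end{equation}
By subtraction, $u_1-u_2=U(a_1,a_1-a_2)$ in $Q$. This function belongs to
$\cS(H^2(\Omega))$ because $a_1-a_2$ is Lipschitz.

\begin{lem}
\label{lem:reg}
Let $u=U(a,f)$, let $O$ be relatively open in $\overline\Omega$, and let
$q\ge p$, $k\ge0$. Suppose that $f\in W^{k,q}_\loc(O)$ and
$u\in\cS(W^{k,q}_\loc(O))$. If $k\ge2$, suppose also that $O\subset\Omega$, $q>n$
and $a\in W^{k,q}_\loc(O)$. Then $u\in\cS(W^{k+1,q}_\loc(O))$.
\end{lem}

\begin{proof}
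For $\zeta\in C_0^\infty(O)$ we have
\[
(\cD-\cA_a)(\zeta u)=\zeta\dd(f\nabla r)-[\cA_a,\zeta]u\in\cS(W^{k-1,q}(\Omega)).
\]
For $k\le1$ the claim follows from \eqref{eq:res} and (S3). For $k\ge2$ we apply
$\pp_x^\beta$ with $|\beta|=k-1$. The terms of
$[\pp_x^\beta,\cA_a](\zeta u)$ that involve $a$ are products of derivatives of
$a$ and of $\zeta u$, each of order at most $k$, and of total order at most
$k+1$. One of the two factors has order at most $k-1$ and is bounded in $x$,
since $q>n$. Hence $(\cD-\cA_a)\pp_x^\beta(\zeta u)\in\cS(L^q(\Omega))$, and
\eqref{eq:res} applies again.
\end{proof}

\begin{lem}
\label{lem:cont}
Give $\cU$ the topology of uniform convergence. Then $U$ is continuous from
$\cU\times L^p_K$ into $\cS(W^{1,p}_0(\Omega))$ and into
$\cS(H^2_\loc(\overline\Omega\setminus K))$. It maps bounded sets to bounded
sets.
\end{lem}

\begin{proof}
For the first space we use \eqref{eq:res}, (S3) and the identity
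\[
U(a',f')-U(a,f)=R_{a'}(\cD)\dd\bigl((f'-f)\nabla r+(a'-a)\nabla U(a,f)\bigr).
\]
In $D$ all these functions solve $(\cD-\cA_{a_2})v=0$. Take
$O=\overline\Omega\setminus K$ and alternate the estimate in the case $k=0$ of
Lemma \ref{lem:reg} with Sobolev's embedding until $q\ge2$. The case $k=1$ then
gives the assertions for the second space.
\end{proof}

\begin{lem}
\label{lem:analytic}
Let $F\in L^1(0,\infty;Y)$ extend to a bounded holomorphic function in the disc
$|t-t_0|<3\eta$, where $3\eta<t_0$. Then
\[
\|(\cD^j\Phi(\cD)F)(t_0)\|_{Y'}\le CL^jj!,\qquad j=0,1,2,\dots,
\]
where $L$ is independent of $F$, $\Phi$, $Y$ and $Y'$.
\end{lem}

\begin{proof}
We allow $L$ to increase from line to line. By \cite[Theorem 1.4.2]{Hor} there
are $\chi_j\in C_0^\infty(t_0-2\eta,t_0+2\eta)$, equal to $1$ for
$|t-t_0|\le\eta$, with $|\chi_j^{(i)}|\le(L(j+2))^i$ for $i\le j+2$. Cauchy's
estimates give $\|\pp_t^{j+2}(\chi_jF)\|\le CL^jj!$. Hence
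$\|\widehat{\chi_jF}(\xi)\|\le CL^jj!\,|\xi|^{-j-2}$ on $\cL$. Since
$|m(\xi)|\le L|\xi|$, the inversion formula proves the estimate for $\chi_jF$.
The contribution of $(1-\chi_j)F$ involves the kernel of $\cD^j\Phi(\cD)$ only at
times $t\in[\eta,t_0]$. There the kernel is
\[
\frac1{2\pi i}\int_{\pp\Xi}e^{\xi t}m(\xi)^j\Phi(m(\xi))\,d\xi,
\]
and its norm is at most
$C\int_{\pp\Xi}(L|\xi|)^je^{-\eta|\xi|/2}\,|d\xi|\le CL^jj!$.
\end{proof}

\section{Carleman estimate}
\label{carleman}

In this section $B$ is a ball of radius at most $R_0\le1$ centered at the origin,
and $a$ is a function with $a\ge1/M$ and $\|a\|_{W^{1,\infty}(B)}\le M$. We put
$\ve=\min\{1/2,\,1-\alpha_1/\alpha_0\}$, with $\ve=1/2$ if $\ell=0$. For $s\ge1$
let
\[
\vr=|x|,\qquad \va=-\log\vr+\vr^\ve,\qquad \la=\vr^\ve/s\le1.
\]
The weight $\va$ is strictly decreasing in $\vr$, and $0<\va\le1/\vr$. We choose
the time interval $I$ and a function $d$ on it as follows:
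\[
\begin{aligned}
&I=I_\delta,&&d(t)=\delta^2-(t-t_0)^2&&\text{if }\cD=\rho_0\pp_t,\\
&I=(0,t_0+\delta),&&d(t)=t_0+\delta-t&&\text{otherwise}.
\end{aligned}
\]
Let $\chi=\exp(-d^{-9})$ on $I$ and $\chi=0$ elsewhere. We denote by $\cW(B)$ the
space of $v\in L^2(I;H^2(B))$ with $\pp_t^{\alpha_j}v\in L^2(B\times I)$ for all
$j$. We call a function $v$ on $B$ or $B\times I$ \emph{flat} if
$\vr^{-N}(|v|+|\nabla v|)$ is square integrable for every $N$.

\begin{thm}[Carleman estimate for \eqref{eq:eq}]
\label{thm:ce}
There are $R_0,s_0,C>0$ such that
\begin{align*}
N_k(v)&:=\int_{B\times I}\la^{k+1}\Biggl(\frac{s^4}{\vr^4}|v|^2
+\frac{s^2}{\vr^2}|\nabla v|^2+\sum_{j=0}^\ell|\pp_t^{\alpha_j}v|^2\Biggr)
\chi^2e^{2s\va}\,dxdt\\
&\le C\int_{B\times I}\la^k|(\cD-\cA_a)v|^2\chi^2e^{2s\va}\,dxdt
+C\|v\|_{L^2(B\times I)}^2
\end{align*}
for $k=0,1,2$, all $s\ge s_0$, and all flat $v\in\cW(B)$ that vanish near
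$\pp B$.
\end{thm}

We first prove an elliptic estimate. The numbers $z=m(\xi)$, $\xi\in\cL$, satisfy
\begin{equation}
\label{eq:z}
|z|\le C(1+|\im z|),\qquad \re z\ge-C|z|^{1-\ve}.
\end{equation}
Indeed, $\arg m(\xi)\to\pm\alpha_0\pi/2$ at the two ends of $\cL$, and
$\re\xi^{\alpha_0}\ge0$.

\begin{lem}
\label{lem:ce}
There are $R_0,s_0,C>0$ such that
\[
\int_B\la^{k+1}\Bigl(\frac{s^4}{\vr^4}|v|^2+\frac{s^2}{\vr^2}|\nabla v|^2
+|zv|^2\Bigr)e^{2s\va}\,dx\le C\int_B\la^k|(z-\cA_a)v|^2e^{2s\va}\,dx
\]
for $k=0,1,2$, all $s\ge s_0$, all $z\in m(\cL)$, and all $v\in H^2(B)$ with
compact support in $B\setminus\{0\}$.
\end{lem}

\begin{proof}
Terms of size $|\nabla v|+|v|$ in the operator are absorbed for large $s$. So we
may replace $z-\cA_a$ by $\triangle-z/a$. We work on the cylinder
$\R\times\mathbb S^{n-1}$ with $y=-\log\vr$. In this proof, integrals, norms and
$\nabla$ refer to the cylinder, and a prime means $\pp_y$. Set
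\[
n_0=\frac{n-2}2,\qquad \sigma=s\va+\Bigl(1-\frac{k\ve}2\Bigr)y,\qquad
w=e^\sigma\vr^{n_0}v,\qquad V=\frac{\vr^2}a,
\]
and write $z=z_1+iz_2$. Then
$e^\sigma\vr^{n_0+2}(\triangle-z/a)v=Pw=P_1w+P_2w$, where
\begin{align*}
P_1w&=w''+\triangle_{\mathbb S}w+(\sigma'^2-n_0^2-z_1V)w,\\
P_2w&=-2\sigma'w'-\sigma''w-iz_2Vw.
\end{align*}
Since $dx$ is $\vr^n$ times the measure of the cylinder, it suffices to prove
\begin{equation}
\label{eq:cyl}
E:=\int\vr^\ve\bigl(s^3|w|^2+s|\nabla w|^2+s^{-1}|zVw|^2\bigr)\le C\|Pw\|^2.
\end{equation}
For large $s$ we have $s/2\le\sigma'\le2s$. Also $\sigma''=s\ve^2\vr^\ve$,
$\sigma''''=\ve^2\sigma''$, and $|V'+2V|+|\nabla_{\mathbb S}V|\le C\vr V$.
Integration by parts gives
\begin{align*}
2\re(P_1w,P_2w)&=\int\bigl[4\sigma''|w'|^2
+(4\sigma'^2\sigma''-\sigma'''')|w|^2\bigr]\\
&\quad-2z_1\int\sigma'V'|w|^2+2z_2\im\int\overline w\,\nabla w\cdot\nabla V.
\end{align*}
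In the second line we replace $V'$ by $-2V$ and $\nabla_{\mathbb S}V$ by $0$. The
error is at most $C\int\vr|z|V(s|w|+|\nabla w|)|w|$. For the first resulting term,
\eqref{eq:z} gives
\[
4z_1\sigma'V\ge-Cs\vr^{2\ve}(|z|V)^{1-\ve}\ge-Cs\vr^{2\ve}(1+|z|V).
\]
For the second we use
$\im(\overline wP_2w)=-2\sigma'\im(\overline ww')-z_2V|w|^2$, which gives
\[
-4z_2V\im(\overline ww')
=\frac2{\sigma'}\bigl(|z_2Vw|^2+z_2V\im(\overline wP_2w)\bigr)
\ge-\frac{|P_2w|^2}{2\sigma'}.
\]
Moreover $\vr\le\vr^{2\ve}$ and
$\int\vr^{2\ve}(1+|z|V)(s|w|+|\nabla w|)|w|\le CR_0^\ve E$. We conclude that
\begin{equation}
\label{eq:E0}
E_0:=\|P_1w\|^2+\|P_2w\|^2+\int\vr^\ve(s^3|w|^2+s|w'|^2)
\le C\|Pw\|^2+CR_0^\ve E,
\end{equation}
with $C$ independent of $R_0$. The definition of $P_2$ and \eqref{eq:z} give
$\int\vr^\ve s^{-1}|zVw|^2\le CE_0$. The identity
\[
s\int\vr^\ve|\nabla w|^2=-s\re(P_1w,\vr^\ve w)
+s\int\vr^\ve\Bigl(\frac{\ve^2}2+\sigma'^2-n_0^2-z_1V\Bigr)|w|^2
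\]
then gives $s\int\vr^\ve|\nabla w|^2\le CE_0$. Thus $E\le CE_0$, and
\eqref{eq:cyl} follows from \eqref{eq:E0} if $R_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ce}]
We may assume that $v$ vanishes near $x=0$, since flatness allows us to cut off
there and pass to the limit. Let $\chi_1=d^{-10}\chi$, so that
$|\chi'|\le C\chi_1$. If $I=(0,t_0+\delta)$, then even $|\chi'(t)|\le C\chi_1(t')$
for $0<t'\le t$, because $d^{-10}\exp(-d^{-9})$ is increasing for small $d$.
Hence, for $0<\alpha<1$ and all $t>0$,
\begin{align*}
|[\pp_t^\alpha,\chi]v(t)|
&=\biggl|\int_0^t\frac{\chi(t')-\chi(t)}{\Gamma(-\alpha)(t-t')^{1+\alpha}}
v(t')\,dt'\biggr|\\
&\le C\int_0^t(t-t')^{-\alpha}\chi_1(t')|v(t')|\,dt'.
\end{align*}
By Young's inequality we obtain, for each $x$ and each $j$,
\[
\|e^{-2\xi_0t}[\pp_t^{\alpha_j},\chi]v\|_{L^2(0,\infty)}\le C\|\chi_1v\|_{L^2(I)}.
\]
Now we apply Lemma \ref{lem:ce} to $\widehat{\chi v}(\cdot,\xi)$ and integrate
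over $\cL$. Since $|\xi^{\alpha_j}|\le C|m(\xi)|$, Plancherel's theorem yields
\begin{equation}
\label{eq:ce1}
N_k(v)\le C\int_{B\times I}\la^k\bigl(\chi^2|(\cD-\cA_a)v|^2+\chi_1^2|v|^2\bigr)
e^{2s\va}\,dxdt.
\end{equation}
Where $d^{-8}\le s/\vr$, we have $\chi_1^2\le(s/\vr)^{5/2}\chi^2$. This part of
the last term in \eqref{eq:ce1} is absorbed for large $s$, since
$\la(s/\vr)^4\ge(s/\vr)^3$. Where $d^{-8}>s/\vr$, we have $s\va\le d^{-8}$, so
\[
\chi_1^2e^{2s\va}\le d^{-20}\exp(-2d^{-9}+2d^{-8})\le C.
\]
This proves the theorem.
\end{proof}

The following consequence is the local step of our uniqueness proof. We write
$v^{[i]}=(t\pp_t)^iv$.

\begin{lem}
\label{lem:local}
Let $f,r_0\in C^\infty(\overline B)$ and $X=\nabla r_0$. Suppose that
$u^{[i]}\in\cW(B)$ and $r^{[i]}\in L^2(I;C^2(\overline B))$ for $i\le2$, that
\eqref{eq:diff} holds in $B\times I$, and that $r(\cdot,t_0)=r_0$ and
$u(\cdot,t_0)=0$. Assume that $f$ and $u^{[i]}$ $(i\le2)$ are flat and that, with
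one fixed sign,
\begin{equation}
\label{eq:radial}
\pm X(x)\cdot x\ge\theta|x|^2,\qquad x\in B\cap\supp f.
\end{equation}
Then $f=0$ in $B$ and $u=0$ in $B\times I$.
\end{lem}

\begin{proof}
Let $B'\Subset B$ be a concentric ball and let $\va_*$ be the value of $\va$ on
$\pp B'$. Take $\zeta\in C_0^\infty(B)$ with $\zeta=1$ on $B'$, and write
\[
\|v\|_s^2=\int_B(|v|^2+|\nabla v|^2)e^{2s\va}\,dx.
\]
We have $(t\pp_t)^i\pp_t^\alpha=\pp_t^\alpha(t\pp_t-\alpha)^i$. Hence
$(\cD-\cA_a)u^{[i]}$ equals $\dd(f\nabla r^{[i]})$ plus a linear combination of
the functions $\pp_t^{\alpha_j}u^{[i']}$ with $i'<i$. We apply Theorem
\ref{thm:ce} with $k=i$ to $\zeta u^{[i]}$. Terms containing derivatives of
$\zeta$ are supported where $\va\le\va_*$, and $\la^i\le\la^{i'+1}$. Therefore
\[
N_i(\zeta u^{[i]})\le C\|\zeta f\|_s^2+C\sum_{i'<i}N_{i'}(\zeta u^{[i']})
+Ce^{2s\va_*},\qquad i=0,1,2,
\]
where $C$ may depend on $f$ and $u$ but not on $s$. Since
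$\la^3s^2\vr^{-2}\ge1/s$, these three inequalities give
\begin{equation}
\label{eq:loc1}
\sum_{i\le2}\int_I\|\zeta u^{[i]}(\cdot,t)\|_s^2\chi^2\,dt
\le Cs\|\zeta f\|_s^2+Cse^{2s\va_*}.
\end{equation}
For a function $v$ of $t$ alone we have
$|\cD v(t_0)|^2\le C\sum_{i\le2}\int_I|v^{[i]}|^2\chi^2\,dt$. This holds because
$H^2\subset C^1$ near $t_0$ and the kernel of $\cD$ is smooth for $t>0$. Equation
\eqref{eq:diff} at $t_0$ reads $\cD u(\cdot,t_0)=\dd(fX)$. Thus \eqref{eq:loc1}
implies
\begin{equation}
\label{eq:loc2}
\|\dd(\zeta fX)\|_s^2\le Cs\|\zeta f\|_s^2+Cse^{2s\va_*}.
\end{equation}

Next, $\nabla\va=-(1-\ve\vr^\ve)x/\vr^2$. By \eqref{eq:radial}, on $\supp f$ the
function $X\cdot\nabla\va$ has a fixed sign and is bounded away from zero. We use
the identity
\[
2\int_Bv(X\cdot\nabla v)e^{2s\va}\,dx
=-\int_B(\dd X+2sX\cdot\nabla\va)v^2e^{2s\va}\,dx
\]
for $v=\zeta f$ and for its first derivatives. After lower-order terms are
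absorbed, it gives $s^2\|\zeta f\|_s^2\le C\|\dd(\zeta fX)\|_s^2$ for large $s$.
By \eqref{eq:loc2} we get $\|\zeta f\|_s^2\le Ce^{2s\va_*}$, so the right-hand
side of \eqref{eq:loc1} is at most $Cse^{2s\va_*}$. Since $\va>\va_*$ in $B'$,
letting $s\to\infty$ shows that $f$ and $u$ vanish there.
\end{proof}

\section{Proof of stability estimates}
\label{proof}

\subsection{The transport equation}

Let
\[
J_\tau=\det\nabla\phi_\tau=\exp\int_0^\tau\triangle r_0\circ\phi_{\tau'}\,d\tau',
\qquad T_\tau v=J_\tau\,(v\circ\phi_\tau).
\]
If $f,\psi\in L^1_\loc(\Omega)$ satisfy $\dd(fX)=\psi$ in the sense of
distributions, then $\pp_\tau T_\tau f=T_\tau\psi$. Hence, for $L\in\R$,
\begin{equation}
\label{eq:char}
f=T_Lf-\int_0^LT_\tau\psi\,d\tau\qquad\text{wherever $\phi_L$ is defined}.
\end{equation}

Let $B$ be a small ball centered at a nondegenerate maximum of $r_0$, so that the
Hessian is negative definite on $\overline B$. The flow maps $B$ into itself for
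$\tau\ge0$, and $J_\tau\le e^{-\theta\tau}$ there. By the variational equations,
all $x$-derivatives of $\phi_\tau$ of positive order decay exponentially.
Therefore those of $\log J_\tau$ are bounded. A change of variables now gives, for
$q>1$ and $k\ge0$,
\[
\|T_\tau v\|_{W^{k,q}(B)}\le Ce^{-\theta(1-1/q)\tau}\|v\|_{W^{k,q}(B)}.
\]
If $f\in L^p(B)$ for some $p>1$, we may let $L\to\infty$ in \eqref{eq:char} and
obtain
\begin{equation}
\label{eq:sink}
\|f\|_{W^{k,q}(B)}\le C\|\psi\|_{W^{k,q}(B)}.
\end{equation}
Reversing the flow gives the same estimate at a nondegenerate minimum.

\begin{lem}
\label{lem:transport}
Assume {\rm(H1)} or {\rm(H2)}. Then $Z$ has measure zero, and
\begin{equation}
\label{eq:transport}
\|f\|_{L^p(\Omega)}\le C\|\dd(fX)\|_{L^q(\Omega)}
\end{equation}
for all Lipschitz functions $f$ vanishing in $D$. Under {\rm(H1)} this holds with
$q=n/(n-1)$ and some $p\in(1,q)$. Under {\rm(H2)} it holds with $p=q=2$, and the
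orbit of almost every point meets $D$.
\end{lem}

\begin{proof}
Under (H1), let $B^+$ be the union of small open balls as above around the maxima
in $K$. Under (H2), let $B^+=\emptyset$. Replacing $r_0$ by $-r_0$ if necessary,
we then assume that the sign in (H2) is positive. Put $K_0=K\setminus B^+$ and
\[
E_\tau=\{x:\ \phi_{\tau'}(x)\in K_0\text{ for }0\le\tau'\le\tau\}.
\]
We claim that
\begin{equation}
\label{eq:escape}
|E_\tau|\le Ce^{-\theta\tau}.
\end{equation}
Since $Z\subset E_\tau$ for all $\tau$, this will prove the two assertions about
null sets.

Along an orbit, $r_0$ increases at the rate $|X|^2$. So an orbit segment in $K$
spends a bounded total time outside any fixed neighborhood of the critical points
in $K$. Under (H2) it follows that
\begin{equation}
\label{eq:expand}
J_\tau\ge C^{-1}e^{\theta\tau}\quad\text{on }E_\tau.
\end{equation}
This implies \eqref{eq:escape}, because $\phi_\tau(E_\tau)\subset K$.

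Under (H1), take small disjoint closed balls $B_i$ around the critical points in
$K_0$. At each of these points the Hessian has a positive eigenvalue. Split
$x=(x_+,x_-)$ according to its positive and negative eigenspaces. The difference
$e$ of two orbits in $B_i$ satisfies
\[
\frac d{d\tau}(|e_+|^2-|e_-|^2)\ge\theta|e|^2.
\]
Hence two points with the same $x_-$, whose orbits stay in $B_i$ for a time $L$,
are within a distance $Ce^{-\theta L}$. By Fubini's theorem, the set of points
whose orbits stay in $B_i$ for a time $L$ has measure at most $Ce^{-\theta L}$.

Each passage from the concentric ball of half the radius to $\pp B_i$ increases
$r_0$ by at least a fixed amount. Consequently, for $x\in E_\tau$, at most $N_0$
points divide $[0,\tau]$ into intervals, each of which has length at most $C_0$
or is spent in a single $B_i$. Here $N_0$ and $C_0$ do not depend on $x$ or
$\tau$. Let $A>1$ and $\tau_l=A^{-l}\tau$. One of the intervals
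$(\tau_l,A\tau_l)$, $1\le l\le N_0+1$, contains no division point. If $\tau$ is
large, this interval is longer than $C_0$ and is therefore spent in a single
$B_i$. Since $J_{\tau_l}\ge e^{-C\tau_l}$ on $E_\tau$, we get
\[
|E_\tau|\le C\sum_{l=1}^{N_0+1}e^{C\tau_l-\theta(A-1)\tau_l}.
\]
A large choice of $A$ proves \eqref{eq:escape}.

Now let $\psi=\dd(fX)$. On $B^+$ we use \eqref{eq:sink}. The backward orbit of a
point of $K_0$ never enters $B^+$. So it can leave $K_0$ only at a point of
$\overline D$, where $f=0$. By \eqref{eq:char},
\begin{equation}
\label{eq:back}
f=\mathbf 1_{\phi_L(E_L)}T_{-L}f
+\int_0^L\mathbf 1_{\phi_\tau(E_\tau)}T_{-\tau}\psi\,d\tau\quad\text{on }K_0.
\end{equation}
A change of variables gives
\[
\|T_{-\tau}v\|_{L^p(\phi_\tau(E_\tau))}^p=\int_{E_\tau}|v|^pJ_\tau^{1-p}\,dx.
\]
Under (H1) this is at most
$e^{C(p-1)\tau}|E_\tau|^{1-p/q}\|v\|_{L^q}^p\le Ce^{-\theta\tau}\|v\|_{L^q}^p$,
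provided that $p$ is close to $1$. Under (H2) the same bound with $p=q=2$ follows
from \eqref{eq:expand}. Letting $L\to\infty$ in \eqref{eq:back} proves
\eqref{eq:transport}.
\end{proof}

From now on $p$ is the exponent of Lemma \ref{lem:transport}.

\subsection{Uniqueness}

The next proposition covers both the nonlinear problem ($\kappa>0$) and its
linearization ($\kappa=0$).

\begin{prop}
\label{prop:unique}
Assume {\rm(H1)} or {\rm(H2)}. Let $f\in L^p_K$, $\kappa\ge0$ and
$a=a_2+\kappa f\in\cU$. Suppose that $u=U(a,f)$ satisfies $u(\cdot,t_0)=0$, and
that one of the following holds:
\begin{itemize}
\item[(i)] the inputs are analytic at $t_0$;
\item[(ii)] $D$ is connected and $\pp_\nu u=\cD\pp_\nu u=0$ on
$\gamma\times I_\delta$;
\item[(iii)] $D$ is connected and $u=0$ in $\omega\times I_\delta$.
\end{itemize}
Then $f=0$.
\end{prop}

\begin{proof}
The set $G=\Omega\setminus Z$ is open and invariant. Every orbit in $G$ meets $D$
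or tends to an extremum.

\emph{Step 1: smoothness in $G$.}
By \eqref{eq:diff} at $t_0$, we have $\dd(fX)=\psi$ with $\psi=\cD u(\cdot,t_0)$.
Suppose that $u\in\cS(W^{k,q}_\loc(G))$ with $q>1$. Then
$\psi\in W^{k,q}_\loc(G)$ by (S1). The function $f$ vanishes in $D$, and it is of
class $W^{k,q}$ near each extremum by \eqref{eq:sink}. Formula \eqref{eq:char}
carries this regularity along the orbits. So $f$, and with it $a$, belongs to
$W^{k,q}_\loc(G)$. Lemma \ref{lem:reg} then gives $u\in\cS(W^{k+1,q}_\loc(G))$,
provided that $k\le1$ or $q>n$.

We start from $u\in\cS(W^{1,p}(\Omega))$. We use this implication with $k=0$,
together with Sobolev's embedding, until $q>n$. Then we raise $k$. The result is
\[
f,a\in C^\infty(G),\qquad u\in\cS(H^k_\loc(G))\quad\text{for all }k.
\]
By the equation, $\cD u$ lies in the same spaces as $u$. So does
$\pp_t^{\alpha_j}u$, because $\xi^{\alpha_j}/m(\xi)$ is bounded on $\Xi$. By (S2),
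the regularity hypotheses of Lemma \ref{lem:local} hold in every ball
$B\Subset G$. Moreover $x\mapsto u^{[i]}(x,\cdot)$ is a smooth map from $G$ to
$L^2(I)$.

\emph{Step 2: reduction to the case $u=0$ in $D\times I$.}
In case (i), \eqref{eq:r} shows that both $r$ and $u$ have the form
$\Phi(\cD)F_0$. For $r$ the symbol is $\Phi_0(z)$, and for $u$ it is
$R_a(z)\dd(f\nabla\Phi_0(z)\,\cdot\,)$. By \eqref{eq:res}, \eqref{eq:interior}
and Lemma \ref{lem:analytic}, the series
\[
\widetilde u(t)=\sum_{j=0}^\infty\frac{(t-t_0)^j}{j!}(\cD^ju)(t_0),\qquad
\widetilde r(t)=\sum_{j=0}^\infty\frac{(t-t_0)^j}{j!}(\cD^jr)(t_0)
\]
converge for $|t-t_0|<1/L$, in $W^{1,p}(\Omega)$ and in $C^\infty(\Omega)$
respectively. Applying $\cD^j$ to \eqref{eq:diff}, evaluating at $t_0$ and
summing, we find
\[
(\pp_t-\cA_a)\widetilde u=\dd(f\nabla\widetilde r),\qquad
\widetilde u(t_0)=0,\qquad\widetilde r(t_0)=r_0.
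\]
In $D$ we have $(\cD^ju)(t_0)=\cA_{a_2}^ju(t_0)=0$, so $\widetilde u=0$ there. By
Step 1 and interior parabolic regularity, $\widetilde u$ is smooth in $(x,t)$ for
$x\in G$. We now replace $(\cD,u,r)$ by $(\pp_t,\widetilde u,\widetilde r)$ and
take $\delta<1/L$. This leaves $f$ and $X$ unchanged, and the last two
conclusions of Step 1 remain valid.

In cases (ii) and (iii), let $v$ be $\pp_\nu u|_\gamma$ or $u|_\omega$
respectively. Then $v=\cD v=0$ on $I_\delta$; in case (iii) we use that
$\cD u=\cA_{a_2}u$ in $\omega$. We claim that $v=0$ on $I$. This needs proof only
if some order is less than $1$. In that case the function
\[
\sum_{\alpha_j<1}\frac{\rho_j}{\Gamma(-\alpha_j)}
\int_0^{t_0-\delta}(t-t')^{-1-\alpha_j}v(t')\,dt'
\]
vanishes on $I_\delta$, and by analyticity it vanishes for all $t>t_0-\delta$.
For large $t$ we expand it in the distinct powers $t^{-1-\alpha_j-k}$, $k\ge0$.
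The coefficients are nonzero multiples of the moments of $v$ on $(0,t_0-\delta)$.
So all the moments vanish, which proves the claim.

In case (ii) we enlarge $D$ by a small ball centered on $\gamma$. We extend $u$
by zero and the coefficients smoothly, increasing $M$ if necessary. By Lemma
\ref{lem:cont} and the vanishing of the Cauchy data, the extension is locally of
class $H^2$ in $x$ and solves the homogeneous equation. In both cases $u$ now
vanishes on a nonempty open subset for $t\in I$. Lemma \ref{lem:local} with
$f=0$, applied along chains of balls, gives $u=0$ in $D\times I$.

\emph{Step 3: invariance.}
Let $G_0$ be the largest open subset of $G$ such that $f=0$ in $G_0$ and $u=0$ in
$G_0\times I$. Then $D\subset G_0$. Put $S=G\setminus G_0$. We claim that
\begin{equation}
\label{eq:tangent}
X(y)\cdot(y-x_*)=0
\end{equation}
whenever $y\in S$ lies on the boundary of an open ball in $G_0$ with center
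$x_*$.

Suppose not. Moving $x_*$ toward $y$, we may assume that the radius is less than
$R_0$, that the closed ball lies in $G$, and that it meets $S$ only at $y$. If
$B$ is a slightly larger concentric ball, then $B\cap S$ lies in a small
neighborhood of $y$. So \eqref{eq:radial} holds with $x_*$ as the origin. The
functions $f$ and $u$ vanish near $x_*$. Lemma \ref{lem:local} gives
$y\in B\subset G_0$, a contradiction.

We now argue as in \cite{Bony}. Let $x\in S$ and
$e(\tau)=\operatorname{dist}(\phi_\tau(x),S)^2$. For small $|\tau|$ this distance
is attained at some $y\in S$. By \eqref{eq:tangent}, for almost every such $\tau$,
\[
|e'(\tau)|=2\bigl|(\phi_\tau(x)-y)\cdot(X(\phi_\tau(x))-X(y))\bigr|\le Ce(\tau).
\]
Thus $e=0$ near $\tau=0$. Since $S$ is closed in $G$, it contains the whole orbit
of $x$. Therefore $S$ and $G_0$ are invariant.

\emph{Step 4: passage through the extrema.}
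Every orbit that meets $D$ lies in $G_0$. Under (H2) this already gives $f=0$
almost everywhere, by Lemma \ref{lem:transport}.

Under (H1), let $x\in G\cap\overline{G_0}$. If the orbit of $x$ meets $D$, then
$x\in G_0$. Otherwise the orbit tends to an extremum $x_*$. By invariance the
orbit lies in $\overline{G_0}$, and so $x_*\in G\cap\overline{G_0}$. The functions
$f$ and $u^{[i]}$ are smooth in $G$ and vanish on $G_0$. Hence they are flat at
$x_*$. The Hessian at $x_*$ is definite, so \eqref{eq:radial} holds in a small
ball centered there. By Lemma \ref{lem:local} this ball lies in $G_0$. The orbit
of $x$ enters the ball, and thus $x\in G_0$.

We have shown that $G_0$ is nonempty, open and closed in the connected set $G$.
So $G_0=G$. Since $|Z|=0$, we conclude that $f=0$.
\end{proof}

\subsection{Stability for the diffusion coefficient}

\begin{proof}[Proof of Theorems \ref{thm:final}, \ref{thm:bdry} and \ref{thm:int}]
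Suppose that one of the three estimates fails for every $C$. Then there are
$a^j\in\cU\setminus\{a_2\}$ such that, with
\[
\kappa_j=\|a^j-a_2\|_{L^p(\Omega)},\qquad f_j=(a^j-a_2)/\kappa_j,\qquad
v_j=U(a^j,f_j),
\]
all the norms on the right-hand side of that estimate, evaluated at $v_j$, tend
to zero. Passing to a subsequence, we may assume that $a^j\to a\in\cU$ uniformly
and $\kappa_j\to\kappa\ge0$. Equation \eqref{eq:diff} at $t_0$ gives
\[
\dd(f_jX)=\cD v_j(\cdot,t_0)-\cA_{a^j}v_j(\cdot,t_0).
\]
The last term tends to zero in $L^2(\Omega)$. By Lemma \ref{lem:cont} and (S1),
$\cD v_j(\cdot,t_0)$ is bounded in $W^{1,p}(\Omega)$. This space is compactly
embedded in $L^q(\Omega)$, where $q\le2$ is the exponent of Lemma
\ref{lem:transport}. So $\dd(f_jX)$ converges in $L^q(\Omega)$ along a
subsequence. By \eqref{eq:transport} applied to $f_j-f_k$, the sequence $f_j$
converges to some $f\in L^p_K$. It satisfies $\|f\|_{L^p(\Omega)}=1$ and
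$a=a_2+\kappa f$.

By Lemma \ref{lem:cont} and (S1) we can pass to the limit in the data. Hence
$u=U(a,f)$ satisfies $u(\cdot,t_0)=0$ and the corresponding condition (i), (ii)
or (iii). Proposition \ref{prop:unique} gives $f=0$, a contradiction.
\end{proof}

\section{Proof of genericity and non-uniqueness}
\label{generic}

\subsection{Generic inputs}

The additional input $h$ changes the snapshot from $r_0$ to $r_h=r_0+Wh$, where
$Wh=(\Pi(\cD)h)(t_0)$.

\begin{lem}
\label{lem:dense}
The linear map $W:\cH\to C^\infty(\Omega)$ is continuous and has dense range.
\end{lem}

\begin{proof}
Continuity follows from \eqref{eq:interior}. Let $\mu$ be a compactly supported
distribution in $\Omega$ that annihilates the range. By \eqref{eq:interior},
$\Psi(z)=(\Pi(z)^\top\mu)|_\gamma$ is holomorphic and rapidly decreasing on
$\Lambda$, with values in $L^2(\gamma)$. Let $k(t)$ be the inverse Laplace
transform of $\Psi(m(\xi))$. It is continuous and vanishes for $t\le0$. It is
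analytic for $t>0$, as we see by moving the contour to $\pp\Xi$. For $h\in\cH$,
\[
0=\langle\mu,Wh\rangle=\int_0^{t_1}\int_\gamma k(t_0-t)h(t)\,dSdt.
\]
Thus $k$ vanishes on $(t_0-t_1,t_0)$, and hence everywhere. Therefore $\Psi=0$,
that is, $\pp_\nu(z-\cA_{a_2}^\top)^{-1}\mu=0$ on $\gamma$ for all $z\in\Lambda$.
The function
\[
y(t)=\frac1{2\pi i}\int_{\pp\Lambda}e^{zt}(z-\cA_{a_2}^\top)^{-1}\mu\,dz
\]
solves the Dirichlet problem for $\pp_ty=\cA_{a_2}^\top y$ with initial value
$\mu$. It is smooth for $t>0$ and has zero Cauchy data on $\gamma$. Parabolic
unique continuation \cite{SS} gives $y=0$, and so $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We follow the transversality argument for gradient flows \cite{Smale61,Schwarz},
with perturbations restricted to $W\cH$. We use the following consequence of the
Sard--Smale theorem \cite{Smale65}. Let $\Theta(h,y)$ be a smooth map between open
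sets of separable Banach spaces. Suppose that at each zero its total derivative
is onto and $\pp_y\Theta$ is Fredholm. Then, for a residual set of $h$, the
operator $\pp_y\Theta$ is onto at all zeros of $\Theta(h,\cdot)$.

First take $\Theta(h,x)=\nabla r_h(x)$. By Lemma \ref{lem:dense}, the critical
points of $r_h$ in $K$ are nondegenerate for a dense set of $h$. This set is also
open. Since $\cH$ is separable, it suffices to work in a small neighborhood of
one of its elements. There the saddles in $K$ are among finitely many saddles
that depend smoothly on $h$.

Let $x_-(h)$ and $x_+(h)$ be two different saddles of this kind. Choose a smooth
function $\zeta(\tau)$ that equals $0$ for $\tau\le0$ and $1$ for $\tau\ge1$.
Consider paths in $\Omega$ of the form
\[
x=(1-\zeta)x_-(h)+\zeta x_+(h)+y,\qquad y\in H^1(\R;\R^n),
\]
and the smooth map $\Theta(h,y)=x'-\nabla r_h(x)\in L^2(\R;\R^n)$. Its zeros are
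the parametrized orbits from $x_-(h)$ to $x_+(h)$. At a zero,
$\pp_y\Theta=\pp_\tau-H(\tau)$ with $H=\nabla^2r_h(x(\tau))$. This operator is
Fredholm of index $n_u+n_s-n$, where $n_u$ is the number of positive eigenvalues
of $H(-\infty)$ and $n_s$ is the number of negative eigenvalues of $H(\infty)$
\cite{Schwarz}. Both ends are saddles, so the index is at most $n-2$.

Let $\eta\in L^2(\R;\R^n)$ be orthogonal to the range of the total derivative,
which is closed. Then $\eta'=-H\eta$, and $\eta$ decays exponentially. The
variation of the end points contributes $(\pp_\tau-H)$ applied to a bounded path,
and this is orthogonal to $\eta$. Hence
\[
\int_\R\eta(\tau)\cdot\nabla e(x(\tau))\,d\tau=0
\]
for all $e\in W\cH$, and by Lemma \ref{lem:dense} for all $e\in C^\infty(\Omega)$.
The product $\eta\cdot x'$ is constant, and so it is zero. Since $r_h$ increases
strictly along the orbit, a small neighborhood of $x(0)$ meets the orbit only in
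a short arc. As $\eta$ is normal to this arc, there is a smooth function that
vanishes on the arc and has gradient $\eta$ there. We take for $e$ its product
with a nonnegative cutoff that is positive at $x(0)$. This gives $\eta(0)=0$, and
so $\eta=0$.

Thus, for a residual set of $h$, the zeros of $\Theta(h,\cdot)$ form a separable
manifold of dimension at most $n-2$. The set $Z$ is contained in the union of
finitely many points and the images of finitely many such manifolds under
$x\mapsto x(0)$. So $Z$ is a closed set of $(n-1)$-dimensional Hausdorff measure
zero, and such a set does not disconnect $\Omega$.
\end{proof}

\subsection{A counterexample}

The example imitates the Rankine body of potential flow. A sphere made of saddle
connections encloses one source and one sink of the flow.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\vr=|x|$. Choose $f=f(\vr)$ smooth and positive on $[0,1)$, with $f=1$ for
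$\vr\le1/2$, $f=(1-\vr)^{N+1}$ for $\vr<1$ close to $1$, and $f=0$ for $\vr\ge1$.
Put $a_1=1+f\in C^N(\overline\Omega)$. The equation
\begin{equation}
\label{eq:ode}
(\vr^{n-1}fP')'=(n-1)\vr^{n-3}fP
\end{equation}
has a regular singular point at $\vr=1$ with exponents $0$ and $-N$. It therefore
has a solution that is analytic at $1$, with
\[
P(1)=1,\qquad P'(1)=0,\qquad P''(1)=\frac{n-1}{N+2}>0.
\]
Integrating \eqref{eq:ode} from $1$ to the left shows that $P>0$ and $P'<0$ on
$(0,1)$. We keep $P$ on $[1/4,1]$ and extend it to a smooth positive function on
$(0,\infty)$ with three properties: $P$ is a multiple of $\vr$ near $0$; its only
critical point in $(0,1)$ is a nondegenerate maximum $\vr_1$; and $P'>0$ for
$\vr>1$.

Let $r_0=P(\vr)x_1/\vr$. This function is smooth. Its critical points are the
four points on the $x_1$-axis with $\vr=\vr_1$ or $\vr=1$. The Hessians there are
$\pm\operatorname{diag}(P'',-P/\vr^2,\dots,-P/\vr^2)$, which are invertible. By
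\eqref{eq:ode}, the function $w=\dd(f\nabla r_0)$ is smooth and supported in
$\{\vr\le1/4\}$. Near this set $f=1$ and $a_1=2$.

Next we choose a smooth function $\eta(t)$ that vanishes near $0$ and satisfies
$\eta(t_0)=0$ and $\cD\eta(t_0)=1$. Since
\[
\pp_t^\alpha\bigl[t^k(t-t_0)\bigr]_{t=t_0}
=\frac{\alpha\,k!}{\Gamma(k+2-\alpha)}\,t_0^{k+1-\alpha}
\sim\alpha k^{\alpha-1}t_0^{k+1-\alpha}\qquad(k\to\infty),
\]
we can take a multiple of $t^k(t-t_0)$ with $k$ large, cut off in a sufficiently
small neighborhood of $0$. Then $\eta$, $\cD\eta$ and $\cD^2\eta$ are analytic at
$t_0$. Define
\[
u_2=(\cD\eta)r_0-2\eta w,\qquad u_1=u_2+\eta w.
\]
Both functions vanish at $t=0$, both equal $r_0$ at $t=t_0$, and they coincide
for $\vr\ge1/4$. Finally,
\begin{align*}
(\cD-\cA_{a_1})u_1-(\cD-\triangle)u_2
&=(\cD-\cA_{a_1})(\eta w)-\dd(f\nabla u_2)\\
&=\bigl((\cD\eta)w-2\eta\triangle w\bigr)
-\bigl((\cD\eta)w-2\eta\triangle w\bigr)=0.
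\end{align*}
So $u_1$ and $u_2$ solve \eqref{eq:eq}--\eqref{eq:ic} with the same inputs
$g=(\cD-\triangle)u_2$, $h_1=u_2|_{\pp\Omega}$ and $h_2=0$. These inputs are
smooth and analytic at $t_0$.
\end{proof}

\end{document}
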